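\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}

\title{Iizuka's conjecture for the prime three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iizuka conjectured that for every prime $p$ there are infinite families of arbitrarily many consecutive quadratic fields whose class numbers are all divisible by $p$. For odd $p$, such families were known for two consecutive fields. We prove the conjecture for $p=3$ and any number of consecutive imaginary quadratic fields. Quantitatively, the interval $[-X,-1]$ contains $(\frac12-o(1))\log X$ consecutive integers $m$ for which $3$ divides the class number of $\Q(\sqrt m)$. We also prove an analogue for every odd integer $N$ over number fields containing $\zeta_N+\zeta_N^{-1}$.
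\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be an integer that is not a square, and write $h(m)$ for the class number of the field $\Q(\sqrt m)$. Given a prime $p$, a \defi{$p$-run of length $n$} is a sequence of $n$ consecutive nonsquare integers $D+1,\dots,D+n$ such that
\[
p\mid h(D+j)\qquad\text{for all } 1\le j\le n.
\]
Runs of length $1$ are classical: Nagell \cite{Nag} showed that every integer divides the class number of infinitely many imaginary quadratic fields. Genus theory and the Chinese remainder theorem produce $2$-runs of every length.

For odd $p$, it is harder to control several fields at once. Iizuka \cite{Iiz18} constructed infinitely many $3$-runs of length $2$ and proposed the following.

\begin{conj}[Iizuka]\label{conj}
For every prime $p$ and every $n\ge1$, there is an infinite family of $n$ consecutive real (or imaginary) quadratic fields $\Q(\sqrt{D+1}),\dots,\Q(\sqrt{D+n})$, with $D\in\Z$, whose class numbers are all divisible by $p$.
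\end{conj}

For pairs of imaginary fields, this is known for every odd $p$ by work of Xie and Chao \cite{XC} and of Krishnamoorthy and Pasupulati \cite{KP}. For recent work on pairs of real fields, see \cite{Iiz26}. The results on longer tuples of imaginary fields replace consecutive shifts by shifts that are perfect squares. Chattopadhyay and Muthukrishnan \cite{CM} treat $D,D+1,D+k^2$ for $p=3$ and suitable $k$. Hoque \cite{Hoq} treats $D,D+1,D+4,D+4q^2$ with $q$ prime, and Ouyang and Song \cite{OS} treat $D,D+1^2,\dots,D+n^2$. To our knowledge, Conjecture~\ref{conj} was open for every odd $p$ and every $n\geq3$.

Our main result proves the conjecture for $p=3$ and all $n$, with imaginary fields.

\begin{thm}[{Theorem~\ref{thm:progression}, Corollary~\ref{cor:iizuka}}]\label{thm:main}
For every $n\ge1$ there is an infinite arithmetic progression of positive integers $U$ for which the fields
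\[
\Q\big(\sqrt{1-27U^2}\big),\quad \Q\big(\sqrt{2-27U^2}\big),\quad\dots,\quad \Q\big(\sqrt{n-27U^2}\big)
\]
are imaginary, pairwise distinct, and have class number divisible by $3$. The interval $[-X,-1]$ contains $\gg_n X^{1/2}$ different $3$-runs of length $n$ for large $X$, and there are infinitely many such runs no two of which have a field in common.
\end{thm}

To prove Theorem~\ref{thm:main}, we consider the $n$ triple covers
\begin{equation}\label{eq:covers}
x^3-jx-2jU=0,\qquad 1\le j\le n,
\end{equation}
of the $U$-line. Up to squares, their discriminants are the consecutive polynomials $j-27U^2$. Their fiber product has an unramified rational point above $U=0$. If $U$ is $p$-adically close to $0$ for every prime $p\le n$, this point lifts, and so none of the cubic fields is totally ramified at these primes. Further congruence conditions on $U$ make all $n$ cubics irreducible.

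The construction of unramified extensions from cubic trinomials goes back to Honda \cite{Hon}, and general criteria were given by Llorente and Nart \cite{LN} and by Kishi and Miyake \cite{KM}. Small shifts of a highly divisible square were used by Cherubini, Fazzari, Granville, Kala and Yatsyna \cite{CFGKY} to find consecutive real quadratic fields with small units, and hence large class numbers. Our fields are related to fields of that kind by Scholz reflection (see Remark~\ref{rem:scholz}).

\subsection{Long runs}
The construction is efficient enough to let $n$ grow with $D$. Let $R(X)$ be the greatest length of a $3$-run contained in $[-X,-1]$.

\begin{thm}[{Corollary~\ref{cor:long}}]\label{thm:long}
As $X\to\infty$, we have $R(X)\ge\big(\tfrac12-o(1)\big)\log X$.
\end{thm}

\begin{remark}
The Cohen--Lenstra heuristics \cite{CL} predict that $3$ divides the class number of an imaginary quadratic field with probability $1-\prod_{i\ge1}(1-3^{-i})\approx0.44$. If these events behaved independently for consecutive integers, then $R(X)$ would be about $1.22\log X$. Theorem~\ref{thm:long} thus has the order of magnitude suggested by this model. We prove no upper bound for $R(X)$.
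\end{remark}

\subsection{Other divisors}
The same idea applies to every odd divisor once the ground field is large enough. Let $\zeta_N$ denote a primitive $N$th root of unity.

\begin{thm}[{cf.~Theorem~\ref{thm:general}}]\label{thm:introgeneral}
Let $N\ge3$ be odd and let $k$ be a number field containing $\zeta_N+\zeta_N^{-1}$. For every $n\ge1$ there are infinitely many $D\in\mathcal O_k$ such that each of $k(\sqrt{D+1}),\dots,k(\sqrt{D+n})$ is quadratic over $k$ and has an unramified cyclic extension of degree $N$ that is dihedral over $k$.
\end{thm}

The field $k=\Q$ is allowed here only when $N=3$. We do not prove Conjecture~\ref{conj} for $p\ge5$, nor its version for real fields when $p=3$.

\subsection{Outline}
Section~\ref{sec:background} gives a criterion for $3\mid h(j-27U^2)$ and an example. In Section~\ref{sec:runs} we satisfy this criterion for all $j\le n$ at once, which proves Theorems~\ref{thm:main} and~\ref{thm:long}. Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:introgeneral}.

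\subsection{Notation}
We write $v_p$ for the $p$-adic valuation and $\Q_p^{\mathrm{ur}}$ for the maximal unramified extension of $\Q_p$. An extension of number fields is called \defi{unramified} if it is unramified at every place, finite or infinite. For integers $j$ and $U$ we put
\[
f_{j,U}(x)=x^3-jx-2jU.
\]

\section{Background and first computations}\label{sec:background}

\subsection{Unramified cubic extensions}
We use the standard link between cubic fields and class numbers in the following form (cf.~\cite{Hon,KM}).

\begin{lemma}\label{lem:unram}
Let $f\in\Q[x]$ be an irreducible cubic whose discriminant is not a square, and let $K=\Q(\sqrt{\disc f})$. If $f$ has a root in $\Q_p^{\mathrm{ur}}$ for every prime $p$, then $3$ divides the class number of $K$.
\end{lemma}

\begin{proof}
Let $L$ be the splitting field of $f$, so that $\Gal(L/\Q)=S_3$ and $\Gal(L/K)=A_3$. By assumption, the inertia group of each finite prime of $L$ fixes a root of $f$, and so it meets $A_3$ trivially. Thus $L/K$ is unramified at the finite places. It is unramified at the infinite places because it is Galois of odd degree. Therefore $L$ lies in the Hilbert class field of $K$.
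\end{proof}

\subsection{A criterion for divisibility}
We now apply Lemma~\ref{lem:unram} to the cubics \eqref{eq:covers}.

\begin{prop}\label{prop:criterion}
Let $j$ and $U$ be positive integers with $27U^2>j$. Assume that
\begin{enumerate}
\item\label{it:val} $2v_p(2U)>v_p(j)$ for every prime $p\mid j$, and
\item\label{it:irr} $f_{j,U}$ is irreducible over $\Q$.
\end{enumerate}
Then $3\mid h(j-27U^2)$.
\end{prop}

\begin{proof}
We have
\[
\disc f_{j,U}=4j^3-27(2jU)^2=4j^2\,(j-27U^2)<0.
\]
By Lemma~\ref{lem:unram}, it suffices to find a root of $f_{j,U}$ in $\Q_p^{\mathrm{ur}}$ for each prime $p$.

First suppose that $p\nmid j$. A monic cubic with no simple root in $\overline{\F}_p$ has the form $(x-c)^3$. If the reduction of $f_{j,U}$ had this form, comparing coefficients would give $3c=0$ and $-j=3c^2=0$ in $\overline{\F}_p$, a contradiction. (This includes the cases $p=2$ and $p=3$.) So the reduction has a simple root, which lifts to $\Q_p^{\mathrm{ur}}$ by Hensel's lemma.

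Now suppose that $p\mid j$. Substituting $x=2Uz$ gives
\[
\frac{f_{j,U}(2Uz)}{2jU}=\frac{4U^2}{j}\,z^3-z-1.
\]
By assumption~\eqref{it:val}, this polynomial lies in $\Z_p[z]$ and reduces to $-z-1$ modulo $p$. By Hensel's lemma, it has a root in $\Z_p$.
\end{proof}

\begin{example}
Take $U=630=2\cdot3^2\cdot5\cdot7$. Assumption~\eqref{it:val} holds for $1\le j\le10$. The only real root of $f_{j,U}=x^3-jx-1260j$ lies strictly between $a_j$ and $a_j+1$, where
\[
(a_1,\dots,a_{10})=(10,13,15,17,18,19,20,21,22,23).
\]
So $f_{j,U}$ has no integer root, and assumption~\eqref{it:irr} holds too. Since $27U^2=10716300$, the integers
\[
-10716299,\ -10716298,\ \dots,\ -10716290
\]
form a $3$-run of length $10$.
\end{example}

\section{Runs of arbitrary length}\label{sec:runs}

Throughout this section $n$ is a positive integer, and we put
\[
M_n=\prod_{p\le n}p^{\lfloor\frac12\log_p n\rfloor+1}.
\]
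For $p\le n$ and $1\le j\le n$ we have $2v_p(M_n)>\log_pn\ge v_p(j)$. Hence every positive multiple $U$ of $M_n$ satisfies assumption~\eqref{it:val} of Proposition~\ref{prop:criterion} for all $j\le n$.

We also have $M_n\ge n$. This is clear for $n\le2$, and for $n\ge3$ the factors at $2$ and at $3$ each exceed $\sqrt n$. Finally, only the primes $p\le\sqrt n$ occur in $M_n$ with exponent greater than $1$, so the prime number theorem gives
\begin{equation}\label{eq:M}
\log M_n=\sum_{p\le n}\log p+O(\sqrt n\log n)=(1+o(1))\,n.
\end{equation}

\subsection{Simultaneous irreducibility}
It remains to arrange assumption~\eqref{it:irr}. Hilbert's irreducibility theorem would be enough for Theorem~\ref{thm:main}. For Theorem~\ref{thm:long} we need congruence conditions whose modulus is $e^{o(n)}$, and we obtain them by making each auxiliary prime serve many values of $j$.

\begin{lemma}\label{lem:modq}
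Let $q\ge13$ be a prime and let $j$ be an integer prime to $q$. Then $f_{j,u}$ is irreducible modulo $q$ for at least $q/4$ residue classes $u\bmod q$.
\end{lemma}

\begin{proof}
Consider the map $g\colon\F_q\to\F_q$ given by $g(x)=x^3-jx$. For $0\le i\le 3$, let $c_i$ be the number of elements of $\F_q$ with exactly $i$ preimages. The cubic $f_{j,u}$ is irreducible modulo $q$ exactly when $2ju$ is not a value of $g$, so the number of classes in question is $c_0$. From
\[
c_0+c_1+c_2+c_3=q=c_1+2c_2+3c_3
\]
we get $c_0=c_2+2c_3$.

The number of ordered pairs $(x,y)$ with $x\ne y$ and $g(x)=g(y)$ is $2c_2+6c_3$. These pairs are the points off the diagonal of the smooth affine conic $x^2+xy+y^2=j$. This conic has at least $q-1$ points over $\F_q$, and at most two of them lie on the diagonal. Therefore
\[
c_0\ge\frac{2c_2+6c_3}{3}\ge\frac{q-3}{3}\ge\frac q4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:greedy}
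There are a positive integer $Q_n$ prime to $M_n$, with $\log Q_n=O\big((\log 2n)^2\big)$, and a class $u\bmod Q_n$ with the following property. If $U\equiv u\pmod{Q_n}$, then $f_{1,U},\dots,f_{n,U}$ are all irreducible over $\Q$.
\end{lemma}

\begin{proof}
Let $r=\lfloor\log n/\log(4/3)\rfloor+1$, and let $q_1<\dots<q_r$ be the first $r$ primes greater than $\max(n,11)$. Put $Q_n=q_1\cdots q_r$, which is prime to $M_n$. Bertrand's postulate gives $q_s\le2^s\max(n,11)$, and the bound on $\log Q_n$ follows.

We choose classes $u_s\bmod q_s$ and sets $\{1,\dots,n\}=J_0\supseteq J_1\supseteq\dots\supseteq J_r$ inductively. Given $J_{s-1}$, Lemma~\ref{lem:modq} provides at least $q_s\,\#J_{s-1}/4$ pairs $(j,t)\in J_{s-1}\times\F_{q_s}$ for which $f_{j,t}$ is irreducible modulo $q_s$. Some class $t=u_s$ therefore occurs in at least $\#J_{s-1}/4$ of these pairs. Let $J_s$ be the set of $j\in J_{s-1}$ for which $f_{j,u_s}$ is reducible modulo $q_s$.

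By construction $\#J_r\le(3/4)^rn<1$, so $J_r$ is empty. Let $u\bmod Q_n$ be the class that reduces to $u_s$ modulo $q_s$ for every $s$. If $U\equiv u\pmod{Q_n}$, then each monic polynomial $f_{j,U}$ with $1\le j\le n$ is irreducible modulo one of the $q_s$, and hence over $\Q$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:long}}

\begin{thm}\label{thm:progression}
For every $n\ge1$ there is a residue class modulo $M_nQ_n$ such that, for every positive integer $U$ in this class, the fields $\Q(\sqrt{j-27U^2})$ with $1\le j\le n$ are imaginary, pairwise distinct, and have class number divisible by $3$.
\end{thm}

\begin{proof}
Take the class defined by $U\equiv0\pmod{M_n}$ and $U\equiv u\pmod{Q_n}$, with $u$ as in Lemma~\ref{lem:greedy}. If $U$ is a positive member, then $U\ge M_n\ge n$, and so
\begin{equation}\label{eq:size}
27U^2-j>n^2\qquad\text{for }1\le j\le n.
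\end{equation}
In particular the fields are imaginary. Both assumptions of Proposition~\ref{prop:criterion} hold for every $j\le n$, so all the class numbers are divisible by $3$.

Suppose that two of the fields coincide. Then two of the integers $27U^2-j$ have the form $mz^2$ and $mw^2$, with positive integers $m$ and $z>w$. Their difference is less than $n$, so
\[
mz<m(z^2-w^2)<n.
\]
This gives $mz^2<n^2$, which contradicts \eqref{eq:size}.
\end{proof}

\begin{coroll}\label{cor:iizuka}
Let $n\ge1$. For large $X$, the interval $[-X,-1]$ contains $\gg_nX^{1/2}$ different $3$-runs of length $n$. There are infinitely many $3$-runs of $n$ negative integers, no two of which have a field in common. In particular, Conjecture~\ref{conj} holds for $p=3$ with imaginary fields.
\end{coroll}

\begin{proof}
For the first statement, count the positive integers $U\le\sqrt{X/27}$ in the class of Theorem~\ref{thm:progression}.

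For the second, fix positive integers $j$ and $m$ with $m$ squarefree. We have $\Q(\sqrt{j-27U^2})=\Q(\sqrt{-m})$ only if
\[
27U^2-mz^2=j
\]
for some integer $z$. Since $j\neq0$, this Pell equation has $O_{j,m}(\log Y)$ solutions with $1\le U\le Y$. On the other hand, the class of Theorem~\ref{thm:progression} has $\gg_nY$ members in this range. Given any finite set of quadratic fields, we can therefore choose $U$ so that its run involves none of them. The statement follows by induction.
\end{proof}

Every finite set of integers is contained in an interval, so we also obtain arbitrary patterns of shifts.

\begin{coroll}
Let $a_1,\dots,a_r$ be integers. For large $X$ there are $\gg X^{1/2}$ integers $D\in[-X,-1]$ such that the fields $\Q(\sqrt{D+a_i})$ are all imaginary with class number divisible by $3$. The implied constant depends on the $a_i$.\qed
\end{coroll}

\begin{coroll}\label{cor:long}
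As $X\to\infty$, we have $R(X)\ge\big(\frac12-o(1)\big)\log X$.
\end{coroll}

\begin{proof}
The least positive member $U$ of the class in Theorem~\ref{thm:progression} is at most $M_nQ_n$. By \eqref{eq:M} and Lemma~\ref{lem:greedy},
\[
\log(27U^2)\le(2+o(1))\,n\qquad\text{as }n\to\infty.
\]
Fix $0<\varepsilon<\frac12$ and take $n=\lfloor(\frac12-\varepsilon)\log X\rfloor$. For large $X$ we have $27U^2\le X$, so the $3$-run $1-27U^2,\dots,n-27U^2$ lies in $[-X,-1]$.
\end{proof}

\section{Odd divisors over larger ground fields}\label{sec:general}

In this section $N\ge3$ is odd, $\zeta=\zeta_N$, and $k$ is a number field containing $\zeta+\zeta^{-1}$. Put $k'=k(\zeta)$, so that $[k':k]\le2$. Fix a nonzero $c\in\mathcal O_k$ with a square root $\delta$ such that $k(\delta)=k'$. For instance, one can take $\delta=\zeta-\zeta^{-1}$. For positive integers $j$ and $U$, set
\[
y=\sqrt{cU^2+j},\qquad K=k(y),\qquad K'=k'(y),\qquad \alpha=\frac{y+\delta U}{y-\delta U}.
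\]
The following criterion takes the place of Proposition~\ref{prop:criterion}.

\begin{prop}\label{prop:kummer}
Assume that $jN^3\mid U$, that $y\notin k'$, and that $\alpha$ is not a $p$th power in $K'$ for any prime $p\mid N$. Then $K$ has an unramified cyclic extension of degree $N$ that is dihedral over $k$.
\end{prop}

\begin{proof}
Since $(y+\delta U)(y-\delta U)=j$, we have
\[
\alpha^{\pm1}=1\pm\frac{2\delta U}{j}\,(y\pm\delta U).
\]
Thus $\alpha$ is a unit and $\alpha\equiv1\pmod{N^3}$. By Hensel's lemma, $\alpha$ is an $N$th power in the completion of $K'$ at every prime dividing $N$. Let $\beta^N=\alpha$. As $N$ is odd, the last assumption implies that $x^N-\alpha$ is irreducible over $K'$. Therefore $K'(\beta)/K'$ is cyclic of degree $N$ and unramified at every finite place. Its Galois group is generated by $\sigma\colon\beta\mapsto\zeta\beta$.

The nontrivial automorphism $\rho$ of $K'/k'$ sends $\alpha$ to $\alpha^{-1}$, so it extends to $K'(\beta)$ by $\rho(\beta)=\beta^{-1}$. If $k'\ne k$, then $K'/K$ is quadratic, and its nontrivial automorphism $\tau$ satisfies
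\[
\tau(\zeta)=\zeta^{-1},\qquad\tau(\delta)=-\delta,\qquad\tau(\alpha)=\alpha^{-1}.
\]
We extend it by $\tau(\beta)=\beta^{-1}$. If $k'=k$, we put $\tau=1$. Evaluating on $\zeta$, $y$ and $\beta$ shows that $\rho^2=\tau^2=1$, that $\rho\sigma\rho=\sigma^{-1}$, and that $\tau$ commutes with $\sigma$ and $\rho$. Hence $K'(\beta)/k$ is Galois with group $\langle\sigma,\rho\rangle\times\langle\tau\rangle$, where the first factor is dihedral of order $2N$.

Let $L$ be the fixed field of $\tau$. It is dihedral over $k$ and cyclic of degree $N$ over $K$. Every ramification index in $K'(\beta)/K$, at a finite or an infinite place, divides $2$. Since $N$ is odd, $L/K$ is unramified.
\end{proof}

\begin{thm}\label{thm:general}
For every $n\ge1$ there is an infinite arithmetic progression of positive integers $U$ with the following property. For $1\le j\le n$, the field $k(\sqrt{cU^2+j})$ is quadratic over $k$ and has an unramified cyclic extension of degree $N$ that is dihedral over $k$. In particular, its class number is divisible by $N$.
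\end{thm}

\begin{proof}
Choose $2n$ distinct rational primes $q_1,q_1',\dots,q_n,q_n'$ that exceed $\max(5,n,N)$, are prime to $c$, and split completely in $k'(\sqrt2,\dots,\sqrt n)$. They are all congruent to $1$ modulo $N$. For each of these primes $q$, fix an embedding $k'\hookrightarrow\Q_q$, and use it to reduce $\delta$ and $c$ modulo $q$.

First let $q=q_j$. Choose $s\in\F_q$ with $s^2=j$, let $g$ generate $\F_q^\times$, and put
\[
u_j=\frac{s(g-g^{-1})}{2\delta},\qquad v=\frac{s(g+g^{-1})}{2}.
\]
Then $v^2=cu_j^2+j$, and $v\ne0$ because $g$ has order greater than $4$. If $U\equiv u_j\pmod q$, Hensel's lemma gives an embedding $K'\hookrightarrow\Q_q$, extending the one of $k'$, under which $y$ reduces to $\pm v$. Then $\alpha$ reduces to $g^{\pm2}$. Every prime $p\mid N$ is odd and divides $q-1$, so $\alpha$ is not a $p$th power in $K'$.

Next let $q=q_j'$, and let $\nu\in\F_q$ be a nonsquare. The affine conic $\nu w^2-cu^2=j$ has at least $q-1$ points over $\F_q$, of which at most two have $w=0$. So there is $u_j'\in\F_q$ for which $c(u_j')^2+j$ is a nonsquare. If $U\equiv u_j'\pmod q$, then $y\notin k'$.

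By the Chinese remainder theorem, these $2n$ congruences are compatible with $U\equiv0\pmod{n!\,N^3}$. For every positive solution $U$, Proposition~\ref{prop:kummer} applies to all $j\le n$.
\end{proof}

\begin{example}
If $\ell\equiv3\pmod4$ is prime and $k=\Q(\zeta_\ell+\zeta_\ell^{-1})$, we may take $c=-\ell$. So there are arbitrarily many consecutive negative rational integers $m$ such that $\ell$ divides the class number of $k(\sqrt m)$.
\end{example}

\begin{remark}\label{rem:scholz}
For $N=3$, $k=\Q$ and $c=-27$, Theorem~\ref{thm:general} gives a second proof that $3$-runs of every length exist, with a larger modulus. In this case $\alpha$ is a unit of the real quadratic field $\Q(\sqrt{81U^2-3j})$. Passing from this unit to an unramified cubic extension of $\Q(\sqrt{j-27U^2})$ is the argument behind Scholz's reflection theorem \cite{Sch}.
\end{remark}

\end{document}
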